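\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The planar Gross--Pitaevskii equation at critical regularity]
{On the global well-posedness of the planar Gross--Pitaevskii equation
for equivariant data of critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35Q55, 37K10.}
\keywords{Gross--Pitaevskii equation, vortices, critical regularity,
global well-posedness, Riccati equation.}

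\begin{document}

\begin{abstract}
We consider the Gross--Pitaevskii equation in the plane with initial data
that differ from a constant state, or from a vortex of any degree, by a
function which is merely square integrable. This regularity is critical
for the scaling, and neither the mass nor the energy gives an a priori
bound. For radial and equivariant data of arbitrary size we prove global
well-posedness, together with an exponential bound on the $L^2$-norm of
the perturbation. The proof uses a Riccati equation in the radial
variable.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper concerns the Cauchy problem for the Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
\left\{
\begin{aligned}
\iu u_t+\Delta u&=2(|u|^2-1)u,\qquad (x,t)\in\R^2\times\R,\\
u(\cdot,0)&=W+v_0 ,
\end{aligned}
\right.
\end{equation}
where $v_0\in L^2(\R^2)$ and $W$ is smooth and of modulus one near
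infinity. The factor $2$ can be removed by rescaling $x$ and $t$. The
equation describes a Bose--Einstein condensate which fills the plane. Its
basic states are the constant $1$ and the vortices
$\rho_d(r)e^{\iu d\theta}$, where $d\in\Z\setminus\{0\}$ and $(r,\theta)$
are polar coordinates.

Global well-posedness of \eqref{eq:GP} was proved by B\'ethuel and Saut
\cite{BSa} in $1+H^1$, by G\'erard \cite{Ge} and Gallo \cite{Ga} for data
of finite energy, and by B\'ethuel and Smets \cite{BSm} for nonzero degree
at infinity. These results rest on the energy. As far as we know, every
published global result for large data in the plane requires
$u(\cdot,0)\in H^1_{\mathrm{loc}}$. In three dimensions Pecher \cite{Pe}
treated $1+H^\sigma$ with $\sigma>5/6$. On the line, where the equation is
integrable and $L^2$ is subcritical, Koch and Liao \cite{KL} reached the
regularity $L^2$.

At large amplitudes \eqref{eq:GP} is governed by the defocusing cubic NLS,
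whose scaling preserves the norm of $L^2(\R^2)$. That equation is globally
well-posed in $L^2(\R^2)$, as shown by Killip, Tao and Visan \cite{KTV}
for radial data and by Dodson \cite{Do} in general. A new proof was given
recently by Wang \cite{Wa}. Our aim is the counterpart of \cite{KTV} on a
nonzero background. The additional difficulty is that the critical norm is
no longer conserved.

Let us fix the setting. A \emph{background} is a smooth function $W$ on
$\R^2$, bounded together with all its derivatives, such that $|W(x)|=1$
for $|x|\ge1$ and $\Delta W\in H^\infty:=\bigcap_kH^k(\R^2)$. The function
$u=W+v$ solves \eqref{eq:GP} exactly if
\begin{equation}\label{eq:v}
\left\{
\begin{aligned}
\iu v_t+\Delta v&=2|v|^2v+G(v),\\
v(\cdot,0)&=v_0,
\end{aligned}
\right.
\end{equation}
where
\[
G(v):=2(|W+v|^2-1)(W+v)-2|v|^2v-\Delta W .
\]
Solutions on a compact interval $I$ are understood in the sense of
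Duhamel's formula, in the space
\[
X(I):=C(I,L^2(\R^2))\cap L^4(\R^2\times I).
\]
The first result needs no symmetry.

\begin{thm}[Local well-posedness]\label{thm:local}
Let $W$ be a background and $E>0$. There is $\tau=\tau(W,E)>0$ such that
\eqref{eq:v} has a unique solution $v\in X([-\tau,\tau])$ whenever
$\norm{v_0}_2\le E$. The map $v_0\mapsto v$ is Lipschitz continuous on
this ball. If $v_0\in H^\sigma$ for some $\sigma>0$, then
$v\in C([-\tau,\tau],H^\sigma)$.
\end{thm}

Thus a solution can only cease to exist if its $L^2$-norm tends to
infinity. We call a function \emph{$d$-equivariant} if it has the form
$f(r)e^{\iu d\theta}$, and we write $L^2_d$ for the space of such
functions in $L^2(\R^2)$. Radial functions correspond to $d=0$. The
following is our main result.

\begin{thm}[Global well-posedness]\label{thm:global}
Let $d\in\Z$ and let $W$ be a $d$-equivariant background with
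$\partial_rW\in L^2(\R^2)$. For every $v_0\in L^2_d$ the solution of
\eqref{eq:v} is global, remains in $L^2_d$, and satisfies
\begin{equation}\label{eq:bound}
\norm{v(t)}_2\le Ce^{C|t|}\bigl(1+\norm{v_0}_2\bigr)
\qquad\text{for all }t\in\R,
\end{equation}
where $C$ depends only on $W$. For every compact interval $I$, the map
$v_0\mapsto v\in X(I)$ is Lipschitz continuous on bounded subsets of
$L^2_d$. Hence \eqref{eq:GP} is globally well-posed in $W+L^2_d$.
\end{thm}

\begin{rem}
The choice $W=1$ gives all radial data in $1+L^2$. If
$W=e^{\iu d\theta}$ for $r\ge1$, then $W+L^2_d$ consists of all
$d$-equivariant $L^2$-perturbations of the vortex of degree $d$, because
$1-\rho_d=O(r^{-2})$ (see \cite{HH}). The theorem also covers all radial
$L^2$-perturbations of a radial function of finite energy. Such a function
has a phase $\alpha$ near infinity with $\nabla\alpha\in L^2$, and one
takes $W=e^{\iu\tilde\alpha}$, where $\tilde\alpha$ is a mollification of
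a radial extension of $\alpha$.
\end{rem}

\begin{rem}
We do not prove global existence for $L^2$-data without symmetry. Remark
\ref{rem:limits} explains where the symmetry enters.
\end{rem}

Theorem \ref{thm:local} follows from \cite{Do} by the perturbative scheme
of Tao, Visan and Zhang \cite{TVZ}, which Killip, Oh, Pocovnicu and Visan
\cite{KOPV} applied to energy-critical equations on a nonzero background.
In \cite{KOPV} the conserved energy bounds the critical norm. Here this
bound, namely \eqref{eq:bound}, is the main point. For the quadratic NLS
on the line, Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{CHKP}
obtained such a bound by applying Gronwall's inequality to
$\norm{v}_2^2$. For \eqref{eq:v} the derivative of $\norm v_2^2$ contains
$\Im\int\overline W|v|^2v\dd x$, which the $L^2$-norm does not control.

We therefore replace $\norm v_2^2$ by an equivalent nonlinear functional.
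Inside a disc of radius $R$ its density is $|u|^2$. Outside, it is built
from the solution of the Riccati equation associated with the
one-dimensional spectral problem of Zakharov and Shabat \cite{ZS}. On the
line, coercive conserved quantities at the level of $L^2$ were derived
from this spectral problem in \cite{KL}, and local conservation laws of
this origin are a central tool of \cite{HKV}. The radial equation is not
of the integrable form, and the work lies in estimating the effect of the
term $r^{-1}\partial_r$ without any derivative of $v$. If
$\norm v_2^2\approx M$, this term produces an error of size $M^2/R^2$ per
unit time, while the background has mass of order $R^2$ in the disc. The
choice $R^2\approx M$ makes both linear in $M$.

Section \ref{sec:pre} collects what we need about the cubic NLS. Theorems
\ref{thm:local} and \ref{thm:global} are proved in Sections
\ref{sec:local} and \ref{sec:global}. The solution of the Riccati equation
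is constructed in the Appendix.

\section{Prerequisites}\label{sec:pre}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with a constant
depending only on $W$, unless stated otherwise, and $A\approx B$ if
$A\lesssim B\lesssim A$. The norm of $X(I)$ is
$\norm\cdot_{L^\infty_tL^2_x}+\norm\cdot_{L^4_{x,t}}$.

\begin{prop}[Strichartz estimate]\label{prop:str}
(See \cite[Theorem 2.3]{Ta}.) If $\iu v_t+\Delta v=f_1+f_2$ on
$\R^2\times I$ and $t_0\in I$, then
\[
\norm v_{X(I)}\lesssim\norm{v(t_0)}_2+\norm{f_1}_{L^{4/3}_{x,t}}
+\norm{f_2}_{L^1_tL^2_x}.
\]
\end{prop}

\begin{thm}[Dodson]\label{thm:dodson}
(See \cite{Do}.) For every $E>0$ there is $A(E)<\infty$ such that the
solution of $\iu V_t+\Delta V=2|V|^2V$ with $\norm{V(0)}_2\le E$ is global
and satisfies $\norm V_{L^4(\R^2\times\R)}\le A(E)$.
\end{thm}

\begin{lem}[Stability]\label{lem:stab}
(Cf.\ \cite{TVZ}.) For every $E>0$ there are $\varepsilon,K>0$ with the
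following property. Let $v\in X([0,T])$ solve
$\iu v_t+\Delta v=2|v|^2v+f$ with $\norm{v(0)}_2\le E$ and
$\norm f_{L^1([0,T],L^2)}\le\varepsilon$. Then $\norm v_{X([0,T])}\le K$.
\end{lem}

\begin{proof}
Let $V$ be the solution from Theorem \ref{thm:dodson} with $V(0)=v(0)$.
For a small absolute constant $\eta$, divide $[0,T]$ into at most
$1+(A(E)/\eta)^4$ intervals $[t_j,t_{j+1}]$ on which
$\norm V_{L^4_{x,t}}\le\eta$. By Proposition \ref{prop:str}, the
continuous function $\phi(t)=\norm{v-V}_{X([t_j,t])}$ satisfies
\[
\phi\lesssim\norm{(v-V)(t_j)}_2+\varepsilon+\eta^2\phi+\phi^3
\qquad\text{on }[t_j,t_{j+1}].
\]
If $\varepsilon$ is small in terms of $E$, continuity and induction on $j$
give $\phi\le C^{j+1}\varepsilon$, and hence $\norm{v-V}_{X([0,T])}\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}
By complex conjugation it is enough to consider positive times. The
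function $G(v)$ is a polynomial of degree two in $v,\bar v$. Its constant
term lies in $H^\infty$, and its other coefficients are bounded together
with all their derivatives. Let $v,\tilde v\in X(J)$ have $L^4_{x,t}$-norms
at most $\eta$. H\"older's inequality gives
\begin{align}
\norm{G(v)}_{L^1_tL^2_x}
&\lesssim|J|\bigl(1+\norm v_{X(J)}\bigr)+|J|^{1/2}\eta^2,\label{eq:G1}\\
\norm{G(v)-G(\tilde v)}_{L^1_tL^2_x}
&\lesssim\bigl(|J|+|J|^{1/2}\eta\bigr)\norm{v-\tilde v}_{X(J)},
\label{eq:G2}\\
\norm{|v|^2v-|\tilde v|^2\tilde v}_{L^{4/3}_{x,t}}
&\lesssim\eta^2\norm{v-\tilde v}_{L^4_{x,t}}.\label{eq:G3}
\end{align}
Together with Proposition \ref{prop:str}, these bounds show that the
Duhamel map of \eqref{eq:v} is a contraction on a short interval on which
the free evolution of the data is small in $L^4_{x,t}$. By subdividing the
time interval, they also show that any two solutions on $[0,T]$ with
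$X$-norms at most $K$ satisfy
\begin{equation}\label{eq:lip}
\norm{v-\tilde v}_{X([0,T])}\le C(K,T)\norm{v(0)-\tilde v(0)}_2 .
\end{equation}
We obtain a unique maximal solution on an interval $[0,T^*)$. If
$T^*<\infty$, then $\norm v_{X([0,T])}\to\infty$ as $T\uparrow T^*$.
Indeed, otherwise $v(t)$ would converge in $L^2$ and could be continued.

Take $\varepsilon$ and $K$ from Lemma \ref{lem:stab}, and put
$\phi(T)=\norm{G(v)}_{L^1([0,T],L^2)}$ for $T<T^*$. If
$\phi(T)\le\varepsilon$, then the lemma and \eqref{eq:G1} yield
\[
\phi(T)\lesssim T(1+K)+T^{1/2}K^2 .
\]
So $\phi(T)\le\varepsilon/2$ if also $T\le\tau$, for a suitable
$\tau=\tau(W,E)$. Since $\phi$ is continuous and $\phi(0)=0$, we have
$\norm v_{X([0,T])}\le K$ for all $T<\min\{\tau,T^*\}$. Therefore
$T^*>\tau$, and \eqref{eq:lip} gives the Lipschitz continuity.

Finally, let $v_0\in H^\sigma$. The fractional Leibniz rule bounds
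$\langle\nabla\rangle^\sigma(2|v|^2v+G(v))$ in $L^{4/3}_{x,t}+L^1_tL^2_x$
by
\[
C_\sigma|J|+C_\sigma\bigl(\eta^2+|J|^{1/2}\eta+|J|\bigr)
\norm{\langle\nabla\rangle^\sigma v}_{X(J)} .
\]
We divide $[0,\tau]$ into finitely many intervals on which $|J|$ and
$\eta$ are small, and apply this bound to the Picard iterates on each of
them. It follows that $\langle\nabla\rangle^\sigma v\in X([0,\tau])$.
\qed

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}
We first consider a $d$-equivariant solution $v\in C^1(I,H^\infty)$ on a
compact interval $I\ni0$. Write
\[
u=q(r,t)e^{\iu d\theta},\qquad W=w(r)e^{\iu d\theta},\qquad
M(t):=\int_0^\infty|q-w|^2\,r\dd r=\frac1{2\pi}\norm{v(t)}_2^2 .
\]
Then
\begin{equation}\label{eq:q}
\iu q_t+q_{rr}+\frac1rq_r=\Bigl(\frac{d^2}{r^2}+2(|q|^2-1)\Bigr)q .
\end{equation}
For $r\ge1$ the function $q$ is bounded with its derivatives, and $|w|=1$.
Both $w'$ and $q_r$ belong to $L^2(r\dd r)$, uniformly in $t\in I$. The
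smoothness of $v$ serves only to justify the computations and enters none
of the constants.

Fix
\[
\kappa=\tfrac32,\qquad c=\tfrac52,\qquad\text{so that }c^2=\kappa^2+4 .
\]
By Lemma \ref{lem:riccati} there is a function $s$ on $[1,\infty)\times I$
with $\sup|s|<1$ and bounded $s_t$ which solves
\begin{equation}\label{eq:ric}
s_r=\kappa s-q+\bar qs^2 .
\end{equation}
The value of $\kappa$ is chosen so that $s=q/2$ when $q$ is a constant of
modulus one. We define
\begin{gather*}
n:=\frac{|s|^2}{1-|s|^2},\qquad b:=\kappa\bigl(n-\tfrac13\bigr),\qquad
h:=q-\kappa(1+n)s,\qquad\varrho:=\sqrt{|h|^2+b^2},\\
\delta:=s-\frac w2,\qquad p:=q+\bar qs^2-cs,\qquad
\gamma:=\Re(\bar sq),\qquad\beta:=\Im(\bar sq).
\end{gather*}
Observe that $(1+n)(1-|s|^2)=1$, $\kappa(1+n)=b+2$ and
$\kappa(1+2n)=c+2b$. From these relations and \eqref{eq:ric} one obtains
\begin{gather}
s_r=-h+\bar hs^2,\qquad p=h+\bar hs^2+2bs,\qquad\beta=\Im(\bar sh),
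\label{eq:id1}\\
n_r=2(1+n)(\kappa n-\gamma)=-2(1+n)\Re(\bar sh),\label{eq:nr}\\
q-w=h+bs+2\delta.\label{eq:qw}
\end{gather}
Next we expand $|q|^2=|h+\kappa(1+n)s|^2$. The mixed term is $-b_r$ by
\eqref{eq:nr}, and $\kappa^2n(1+n)=(b+\frac12)(b+2)$. Hence
\begin{equation}\label{eq:key}
|q|^2-1=\varrho^2+cb-b_r .
\end{equation}
The following consequences will be used throughout:
\begin{equation}\label{eq:size}
|s_r|+|p|+|\beta|\lesssim\varrho,\qquad|q|+n\lesssim1+\varrho,\qquad
\bigl||q|^2-1\bigr|\lesssim\varrho+\varrho^2,\qquad|\delta|\le2 .
\end{equation}
In the sequel $R\ge1$ is a parameter, on which no implicit constant
depends, and
\[
m=m(t):=1+\frac{M(t)}R .
\]

\begin{lem}[Size of the Riccati variables]\label{lem:size}
For every $t\in I$,
\[
\int_R^\infty(\varrho^2+|\delta|^2)\,r\dd r\lesssim1+M,\qquad
\int_R^\infty(\varrho^2+|\delta|^2)\dd r\lesssim m,\qquad
\sup_{r\ge R}n\lesssim m .
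\]
\end{lem}

\begin{proof}
Put $f=|q-w|+|w'|$. Since $\kappa\frac w2-w+\bar w\frac{w^2}4=0$, we have
\begin{align*}
\delta_r&=\Bigl(\kappa+\bar qs+\frac{\bar qw}2\Bigr)\delta-(q-w)
+(\bar q-\bar w)\frac{w^2}4-\frac{w'}2\\
&=\Bigl(\kappa+\frac12+\bar qs\Bigr)\delta+O(f).
\end{align*}
Let $H=(1+n)|\delta|^2$. By \eqref{eq:nr} the terms containing $\gamma$
cancel in $H_r$, and so
\begin{equation}\label{eq:H}
H_r=\bigl(2\kappa(1+n)+1\bigr)H+O\bigl((1+n)|\delta|f\bigr)
\ge(1+n)^2|\delta|^2-Cf^2 .
\end{equation}
In particular $H_r\ge H-Cf^2$. As $H$ is bounded, this implies
$H(r)\le C\int_r^\infty f^2$, which tends to zero as $r\to\infty$.
Integrating \eqref{eq:H} therefore gives
\[
H(r)+\int_r^\infty(1+n)^2|\delta|^2\lesssim\int_r^\infty f^2 .
\]
The identity $n-\frac13=\frac43(1+n)(|s|^2-\frac14)$ and \eqref{eq:qw}
show that $\varrho+|\delta|\lesssim f+(1+n)|\delta|$. Moreover
$n\lesssim1+H$, because $|\delta|\ge\frac14$ whenever $|s|\ge\frac34$.
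Thus
\[
\int_r^\infty(\varrho^2+|\delta|^2)\lesssim\int_r^\infty f^2,\qquad
n(r)\lesssim1+\int_r^\infty f^2 .
\]
Since $\int_1^\infty f^2\,r\dd r\lesssim1+M$, the last two assertions
follow. For the first, use
$\int_R^\infty F\,r\dd r=R\int_R^\infty F
+\int_R^\infty\bigl(\int_r^\infty F\bigr)\dd r$, valid for $F\ge0$.
\end{proof}

On the line, $s_t$ is an explicit function of $s$, $q$ and $q_r$. In the
plane there is a nonlocal error, which we isolate now. Set
$a:=q_r+\bar q_rs^2$ and
\begin{equation}\label{eq:defz}
Z:=\iu s_t-a+\kappa s_r-2(|q|^2-1)s-\frac pr,\qquad z:=(1+n)Z .
\end{equation}
Both functions are bounded on $[1,\infty)\times I$.

\begin{lem}[Evolution of the Riccati variables]\label{lem:evol}
For $r\ge1$,
\begin{align}
\iu s_t&=\frac1r(rp)_r+Z+O(\varrho+\varrho^2),\label{eq:st}\\
n_t&=\frac2r\bigl(r(1+n)\beta\bigr)_r+2(1+n)\Im(\bar sz),\label{eq:nt}\\
z_r&=\lambda z+(1+n)g,\qquad\lambda:=c+2b-2\iu\beta,\label{eq:zr}
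\end{align}
with a function $g$ satisfying
\begin{equation}\label{eq:g}
|g|\lesssim\frac{\varrho+\varrho^2}r+\frac1{r^2},\qquad
(1+n)|\Im(\bar sg)|\lesssim\frac{\varrho^2}r+\frac\varrho{r^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $a=p_r+(c-2\bar qs)s_r$, formula \eqref{eq:st} follows from
\eqref{eq:defz} and \eqref{eq:size}.

By \eqref{eq:ric} we have $\Im(\bar s_rq)=(\kappa+2\gamma)\beta$ and
$\Im(\bar ss_r)=-(1+|s|^2)\beta$. Consequently
\begin{equation}\label{eq:im}
\begin{gathered}
(1+n)\Im(\bar sa)=\Im(\bar sq_r)=\beta_r-(\kappa+2\gamma)\beta,\\
(1+n)\Im(\bar ss_r)=-(1+2n)\beta,\qquad(1+n)\Im(\bar sp)=\beta .
\end{gathered}
\end{equation}
Inserting \eqref{eq:defz} into $n_t=2(1+n)^2\Im(\bar s\,\iu s_t)$, we find
\[
n_t=2(1+n)\Bigl(\beta_r+2(\kappa n-\gamma)\beta+\frac\beta r
+\Im(\bar sz)\Bigr).
\]
In view of \eqref{eq:nr}, this is \eqref{eq:nt}.

Let $\cD:=\partial_r-\kappa-2\bar qs$ be the linearization of
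\eqref{eq:ric}. Using only \eqref{eq:ric} and its derivatives, one
computes
\begin{align*}
\cD s&=-(p+cs),\qquad\cD s_r=-q_r+\bar q_rs^2,\qquad
\cD s_t=-q_t+\bar q_ts^2,\\
\cD a&=q_{rr}+\bar q_{rr}s^2+\kappa\,\cD s_r-2(|q|^2)_r\,s,\\
\cD p&=a+cp-4(|q|^2-1)s+\kappa s_r .
\end{align*}
The last line uses $c^2=\kappa^2+4$. It follows that
\[
\cD\bigl(a-\kappa s_r+2(|q|^2-1)s\bigr)
=q_{rr}+\bar q_{rr}s^2-2(|q|^2-1)(p+cs),
\]
whereas \eqref{eq:q} gives
\[
\cD(\iu s_t)=q_{rr}+\bar q_{rr}s^2+\frac ar
-\Bigl(\frac{d^2}{r^2}+2(|q|^2-1)\Bigr)(p+cs).
\]
The term $a/r$, which contains a derivative of $q$, is cancelled by
$\cD(p/r)$. What remains is
\[
g:=\cD Z=-\frac{cp-4(|q|^2-1)s+\kappa s_r}r+\frac{(1-d^2)p-cd^2s}{r^2}.
\]
By \eqref{eq:nr}, every differentiable function $F$ satisfies
\begin{equation}\label{eq:conj}
(1+n)\cD F=(\partial_r-\lambda)\bigl((1+n)F\bigr),
\end{equation}
which proves \eqref{eq:zr}. The first bound in \eqref{eq:g} follows from
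\eqref{eq:size}. The second follows from \eqref{eq:im}, which yields
\[
(1+n)\Im(\bar sg)=\Bigl(\frac{2b}r+\frac{1-d^2}{r^2}\Bigr)\beta .
\qedhere
\]
\end{proof}

The second bound in \eqref{eq:g} contains no term of the form $\varrho/r$.
This is needed below, because $\int\varrho\dd r$ is not controlled by $M$.

\begin{lem}[The nonlocal error]\label{lem:error}
Let $\omega\in C^1_c(\R)$ be real and supported in $[R,\infty)$, with
$|\omega|\lesssim r$ and $|\omega'|\lesssim1$. Then, for every $t\in I$,
\[
\Bigl|\int\omega\,(1+n)\Im(\bar sz)\dd r\Bigr|
+\int_R^\infty|\delta||z|\,r\dd r\lesssim m^2 .
\]
\end{lem}

\begin{proof}
All norms in this proof refer to the measure $\dd r$ on $[R,\infty)$.
Split $g=g_1+g_2$ with $g_1=g\mathbf 1_{\{\varrho\le1\}}$. Since $z$ is
bounded and $\Re\lambda=\kappa(1+2n)\ge1+n$, equation \eqref{eq:zr} gives
$z=z_1+z_2$, where
\[
z_j(r)=-\int_r^\infty\exp\Bigl(-\int_r^{r'}\lambda\Bigr)
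\bigl((1+n)g_j\bigr)(r')\dd r' .
\]

We begin with $z_2$. For every $r'\ge R$,
\[
\int_R^{r'}r\,(1+n(r))\exp\Bigl(-\int_r^{r'}(1+n)\Bigr)\dd r\le r' .
\]
Also $r|g_2|\lesssim\varrho^2$ by \eqref{eq:g}. Fubini's theorem and Lemma
\ref{lem:size} now yield
\begin{equation}\label{eq:z2}
\norm{r(1+n)z_2}_1\le\norm{r(1+n)g_2}_1
\lesssim\norm{1+n}_\infty\norm\varrho_2^2\lesssim m^2 .
\end{equation}
This bounds the contribution of $z_2$ to both integrals.

Where $g_1\ne0$ we have $n\lesssim1$ and $r|g_1|\lesssim\varrho+1/r$.
Hence
\[
r|z_1(r)|\lesssim\int_r^\infty e^{r-r'}
\Bigl(\varrho(r')+\frac1{r'}\Bigr)\dd r',
\]
and Young's inequality gives $\norm{rz_1}_2\lesssim m^{1/2}$. As
$\norm\delta_2\lesssim m^{1/2}$, the second integral is estimated. For the
first, let $y=\Im(\bar sz_1)$. Then, almost everywhere,
\[
y_r=(c+2b)y+\Im(\bar s_rz_1)-2\beta\Re(\bar sz_1)+(1+n)\Im(\bar sg_1).
\]
We solve for $cy$ and use $1+n=\frac43+O(\varrho)$, \eqref{eq:size} and
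\eqref{eq:g}. This gives
\[
(1+n)y=\frac4{3c}\,y_r
+O\Bigl(\varrho|z_1|+\frac{\varrho^2}r+\frac\varrho{r^2}\Bigr).
\]
After an integration by parts, the Cauchy--Schwarz inequality shows that
\[
\Bigl|\int\omega(1+n)y\dd r\Bigr|
\lesssim\int_R^\infty\Bigl(\varrho+\frac1r\Bigr)
\bigl(r|z_1|+\varrho\bigr)\dd r\lesssim m .\qedhere
\]
\end{proof}

We can now define the functional. Fix a smooth function $\chi$ with values
in $[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
Put $\chi_R(r)=\chi(r/R)$ and
\[
\mathcal F_R(t):=\int_0^\infty(1-\chi_R)|q|^2\,r\dd r
+\int_0^\infty\chi_R\bigl(\varrho^2+|\delta|^2\bigr)\,r\dd r .
\]
Lemma \ref{lem:size} bounds $\mathcal F_R$ from above, and
$|q-w|\lesssim\varrho+|\delta|$ by \eqref{eq:qw}. Therefore
\begin{equation}\label{eq:equiv}
R^2+\mathcal F_R(t)\approx R^2+M(t).
\end{equation}

\begin{prop}\label{prop:main}
For all $R\ge1$ and $t\in I$,
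\[
|\mathcal F_R(t)-\mathcal F_R(0)|\lesssim
\Bigl|\int_0^t\Bigl(R+M+\frac{M^2}{R^2}\Bigr)\dd t'\Bigr| .
\]
\end{prop}

\begin{proof}
The functions $|q|^2-1$ and $b$ need not be integrable, so we truncate at
a radius $L\ge2R$. Let $\zeta=\chi_R-\chi_L$, and let $\mathcal F_{R,L}$
be defined like $\mathcal F_R$ with $\zeta$ in place of $\chi_R$ in the
second integral. Then $\mathcal F_{R,L}(t)\to\mathcal F_R(t)$ as
$L\to\infty$. By \eqref{eq:key} and an integration by parts,
\[
\mathcal F_{R,L}=
\underbrace{\int(1-\chi_L)|q|^2\,r\dd r}_{=:A_1}
-\underbrace{\int\omega b\dd r}_{=:A_2}
+\underbrace{\int\zeta|\delta|^2\,r\dd r}_{=:A_3}
-\int\zeta\,r\dd r,
\]
where $\omega=c\zeta r+(\zeta r)'$. This weight satisfies the assumptions
of Lemma \ref{lem:error} uniformly in $R$ and $L$. In addition,
\begin{equation}\label{eq:omega}
r\,|(\omega/r)'|\lesssim\mathbf 1_{[R,2R]}+\mathbf 1_{[L,2L]}
+r^{-1}\mathbf 1_{[R,\infty)} .
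\end{equation}
The contributions from the outer cutoff are bounded by a multiple of
\[
\varepsilon_L(t):=\int_L^{2L}\bigl(|q||q_r|+\varrho+\varrho^2\bigr)\dd r .
\]
We have $\int_L^{2L}|F|\dd r\le(\int_L^{2L}|F|^2\,r\dd r)^{1/2}$ for any
$F$. Hence $\varepsilon_L(t)$ is bounded uniformly in $L$ and $t$, and it
tends to zero as $L\to\infty$.

The local conservation of mass,
$(|q|^2)_t=-\frac2r\bigl(r\Im(\bar qq_r)\bigr)_r$, gives
$|A_1'|\lesssim\varepsilon_L$.

By \eqref{eq:nt},
\[
A_2'=-2\kappa\int r\,(\omega/r)'(1+n)\beta\dd r
+2\kappa\int\omega(1+n)\Im(\bar sz)\dd r .
\]
Here $(1+n)|\beta|\lesssim\varrho+\varrho^2$. So \eqref{eq:omega} and
Lemmas \ref{lem:size} and \ref{lem:error} imply
$|A_2'|\lesssim R+m^2+\varepsilon_L$.

Since $\delta_t=s_t$, we have
$A_3'=2\Im\int\zeta\bar\delta\,\iu s_t\,r\dd r$. We insert \eqref{eq:st}
and integrate its first term by parts. Using
$|(\zeta\delta)_r|\lesssim|\delta|+\varrho+|w'|$ and \eqref{eq:size}, we
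obtain
\[
|A_3'|\lesssim\int_R^\infty
\bigl(\varrho^2+|\delta|^2+|w'|^2+|\delta||z|\bigr)\,r\dd r
\lesssim M+m^2 .
\]
To finish, add the three estimates, note that $m^2\lesssim1+M^2/R^2$,
integrate in time, and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For a smooth solution as above, choose $R^2=1+M(0)$ and put
$Y(t)=1+M(t)/R^2$. Then $Y(0)\le2$. By \eqref{eq:equiv} and Proposition
\ref{prop:main},
\[
Y(t)\le C_0+C_0\Bigl|\int_0^tY(t')^2\dd t'\Bigr|
\]
with a constant $C_0\ge2$ depending only on $W$. Since $Y$ is continuous,
we get $Y(t)\le2C_0$ for all $t\in I$ with $|t|\le\tau_0:=(3C_0)^{-2}$.
Thus
\[
1+M(t)\le2C_0\bigl(1+M(0)\bigr)\qquad\text{for }t\in I,\ |t|\le\tau_0 .
\]
The time $\tau_0$ does not depend on the data. Repeating the argument,
with a new radius $R$ in each step, proves \eqref{eq:bound} on $I$.

If $v_0\in L^2_d\cap H^\infty$, the maximal solution is smooth by Theorem
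\ref{thm:local} and the equation, and it is $d$-equivariant by uniqueness.
It therefore obeys \eqref{eq:bound}, and Theorem \ref{thm:local} shows
that it is global.

For general $v_0\in L^2_d$, convolution with radial mollifiers gives
$v_0^k\in L^2_d\cap H^\infty$ with $v_0^k\to v_0$ in $L^2$. Let $T>0$. By
\eqref{eq:bound} the corresponding solutions $v^k$ are bounded in $L^2$ on
$[-T,T]$, uniformly in $k$. Finitely many applications of Theorem
\ref{thm:local} show that they form a Cauchy sequence in $X([-T,T])$. The
limit solves \eqref{eq:v}, is $d$-equivariant and satisfies
\eqref{eq:bound}. The same iteration gives the Lipschitz continuity.
\end{proof}

\begin{rem}\label{rem:limits}
The symmetry enters in two places. It turns
$r^{-2}\partial_\theta^2$ into the term $-d^2r^{-2}$ of order zero in
\eqref{eq:q}. It also bounds the mass of the perturbation along each ray
outside the disc by $M/R$, which is used in \eqref{eq:z2}. Neither fact is
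available for general $L^2$-data. The identities in Lemma \ref{lem:evol}
are specific to the cubic nonlinearity.
\end{rem}

\appendix
\section{The Riccati equation}
Up to normalization, $s$ is the Schur function of the self-adjoint
Zakharov--Shabat operator on a half-line, at an imaginary spectral
parameter. Its existence is classical. We include a proof which also gives
the differentiability in time used above.

\begin{lem}\label{lem:riccati}
Let $\kappa>0$ and let $q\in C^1([1,\infty)\times I)$ have $q$ and $q_t$
bounded. Then \eqref{eq:ric} has a solution $s\in C^1([1,\infty)\times I)$
with $\sup|s|<1$. Moreover, $s_t$ is bounded and
$\cD s_t=-q_t+\bar q_ts^2$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $q$ and $\kappa$. Choose
$\nu\in(0,1)$ with $\kappa\nu^2/(1-\nu^2)>\sup|q|$. For $L>1$ and
$|\xi|\le\nu$, let $s^{L,\xi}$ be the solution of \eqref{eq:ric} with
value $\xi$ at $r=L$. The first identity in \eqref{eq:nr} holds for every
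solution with values in the unit disc. It shows that $n_r>0$ whenever
$|s|=\nu$. Hence $s^{L,\xi}$ exists on $[1,L]$ and has modulus at most
$\nu$ there.

The derivatives of $s^{L,\xi}$ with respect to $\xi$ and $t$ solve
$\cD F=0$ and $\cD F=-q_t+\bar q_ts^2$, with values $1$ and $0$ at $r=L$.
Identity \eqref{eq:conj} holds with $\lambda=\kappa(1+2n)-2\iu\beta$, all
quantities being formed from $s^{L,\xi}$. Therefore
$|\partial_\xi s^{L,\xi}(r)|\lesssim e^{-\kappa(L-r)}$ and
\begin{equation}\label{eq:app}
\bigl((1+n)s_t\bigr)(r)=\int_r^L\exp\Bigl(-\int_r^{r'}\lambda\Bigr)
\bigl((1+n)(q_t-\bar q_ts^2)\bigr)(r')\dd r' .
\end{equation}
For $L'>L$, the first bound gives
$|s^{L',0}(r)-s^{L,0}(r)|\lesssim e^{-\kappa(L-r)}$. So $s^{L,0}$
converges locally uniformly to a solution $s$ with $|s|\le\nu$. The
integrand in \eqref{eq:app} is $O(e^{-\kappa(r'-r)})$. Consequently the
time derivatives are bounded and converge locally uniformly as well, and
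\eqref{eq:app} holds for $s$ with $L=\infty$. Differentiating it in $r$
gives the equation for $s_t$.
\end{proof}

\end{document}
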